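\documentclass[12pt]{amsart}
\usepackage[a4paper, total={156mm, 224mm}, centering]{geometry}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\sO{\mathcal{O}}
\def\sP{\mathcal{P}}
\def\sB{\mathcal{B}}
\def\sH{\mathcal{H}}
\def\sW{\mathcal{W}}
\def\Gal{\operatorname{Gal}}
\def\ord{\operatorname{ord}}
\def\rank{\operatorname{rank}}
\def\Frac{\operatorname{Frac}}
\def\Aff{\operatorname{Aff}}
\def\pr{\operatorname{pr}}
\def\olQ{\overline{\Q}}
\def\Kab{K^{\mathrm{ab}}}
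\def\Kc{K^{\mathrm{c}}}
\def\hh{\hat{h}}

\title[Bogomolov property for regular automorphisms]{A Bogomolov property for regular polynomial automorphisms over cyclotomic and abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a regular polynomial automorphism of $\A^N$ defined over a number field $K$, and let $\Kc$ be the maximal cyclotomic extension of $K$. For every $r\geq1$, we prove that $f$ has only finitely many periodic points of degree at most $r$ over $\Kc$, and that the canonical height of all other points of degree at most $r$ is bounded away from zero. The same holds over every abelian extension of $K$ with finite ramification index at one good place. Over $\Kab$, we prove that the points of small height are not Zariski dense, and that they are finite in number when $N$ is prime. The proof combines equidistribution with two rigidity theorems for invariant subvarieties of $f$.
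\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main theorem}
Let $K\subseteq\olQ$ be a number field, and let $\Kc=K(\mu_\infty)\subseteq\Kab$ be its maximal cyclotomic and maximal abelian extensions. Let $f$ be a polynomial automorphism of $\A^N$ over $K$. Write $d_\pm=\deg f^{\pm1}$, let $f_\pm$ be the homogeneous part of $f^{\pm1}$ of degree $d_\pm$, and let $I^\pm$ be the zero locus of $f_\pm$ in the hyperplane at infinity $H_\infty\subseteq\P^N$. Following Sibony \cite{Sib99}, we call $f$ \emph{regular} if
\[
d_\pm\geq2\quad\text{and}\quad I^+\cap I^-=\emptyset.
\]
These maps are also called H\'enon--Sibony maps, or automorphisms of H\'enon type.

For $x\in\A^N(F)$, where $F/K$ is finite, the \emph{canonical height} is
\[
\hh_f(x)=\sum_{v\in M_F}n_v\max\{G_v^+(x),G_v^-(x)\},\qquad G_v^\pm(x)=\lim_{m\to\infty}\frac{\log^+\|f^{\pm m}(x)\|_v}{d_\pm^m}.
\]
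Kawaguchi \cite{Kaw13} uses the sum of $G_v^+$ and $G_v^-$ instead of the maximum, which changes the height by a factor of at most $2$. The zeros of $\hh_f$ are the periodic points of $f$.

Our main result is the following finiteness theorem.
\begin{theorem}\label{thm:main}
Let $f$ be a regular polynomial automorphism of $\A^N$ over a number field $K$, and let $r\geq1$. There is $\epsilon>0$ such that
\[
\left\lbrace x\in\A^N(\olQ)\colon[\Kc(x):\Kc]\leq r,\ \hh_f(x)<\epsilon\right\rbrace
\]
is a finite set of periodic points. In particular, $f$ has only finitely many periodic points in $\A^N(\Kc)$.
\end{theorem}

Periodic points of regular automorphisms have bounded Weil height, by Silverman \cite{Sil94} and Denis \cite{Den95} in the plane and by Marcello \cite{Mar03} in general. Hence a number field contains only finitely many of them, but this argument says nothing about $\Kc$. For polynomials in one variable, the cyclotomic problem was solved by Dvornicich--Zannier \cite{DZ07}. The closest earlier result is due to Ji--Xie--Zhang \cite{JXZ}, who proved that the $\Kc$-rational periodic points of a regular automorphism are not Zariski dense in $\A^N$. Theorem~\ref{thm:main} replaces non-density by finiteness in every dimension, allows bounded degree over $\Kc$, and gives a height gap.

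The obstacle between non-density and finiteness is that $f$ may have many invariant subvarieties, about whose singularities and topology little is known.
\begin{example}
Let $g(x,y)=(y,y^2+c-x)$ with $c\in K$. Then $f=g\times g$ is regular, and the graphs of the iterates of $g$ form a Zariski dense family of $f$-invariant surfaces in $\A^4$. Theorem~\ref{thm:main} bounds the cyclotomic periodic points on all invariant surfaces at once. Applied to $g$ with $r=2$, it shows that only finitely many periodic points of $g$ lie in a quadratic extension of a cyclotomic field.
\end{example}

\subsection{Other abelian extensions}
Height gaps over $\Kab$ go back to Amoroso--Dvornicich \cite{AD00} and Amoroso--Zannier \cite{AZ00}. Dynamical results over $\Kab$ were obtained recently by Ji--Song--Xie \cite{JSX} and Ferraguti--Pagano \cite{FP} for endomorphisms, and by G.-R.~Zhang \cite{Zha26} for the critical height on polynomial moduli spaces. We obtain two results of this kind for regular automorphisms.

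Let $S_f$ be the finite set of places of $K$ defined in \S~\ref{sec:green}. It consists of the archimedean places and the places of bad reduction.
\begin{theorem}\label{thm:ram}
Let $f$, $K$ and $r$ be as in Theorem~\ref{thm:main}. Let $L/K$ be an abelian extension whose ramification index at some place $v\notin S_f$ is finite. There is $\epsilon>0$ such that
\[
\left\lbrace x\in\A^N(\olQ)\colon[L(x):L]\leq r,\ \hh_f(x)<\epsilon\right\rbrace
\]
is a finite set of periodic points.
\end{theorem}

The number $\theta=\log d_-/\log(d_+d_-)\in(0,1)$ is rational, and its denominator $N_0\geq2$ divides $N$; see \cite{Sib99} or Lemma~\ref{lem:dim}.
\begin{theorem}\label{thm:ab}
Let $f$ and $K$ be as in Theorem~\ref{thm:main}. There is $\epsilon>0$ such that every irreducible component of the Zariski closure of
\[
\left\lbrace x\in\A^N(\Kab)\colon\hh_f(x)<\epsilon\right\rbrace
\]
has dimension less than $N$ and divisible by $N_0$. In particular, this set is finite if $N_0=N$, which is always the case when $N$ is prime.
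\end{theorem}

\subsection{Notation and conventions}
(1) For a number field $F$, we write $M_F$ for its set of places and $n_v=[F_v:\Q_v]/[F:\Q]$. We put $\|x\|=\max_i|x_i|$ and $\log^+=\max\{\log,0\}$.

\smallskip

(2) The $j$-th iterate of $f$ is $f^j$, for $j\in\Z$, and $d=\max\{d_+,d_-\}$.

\smallskip

(3) Varieties are taken over $\olQ$. The support of a divisor $D$ is $|D|$, and $\equiv$ denotes numerical equivalence. Valuations of function fields are real-valued and trivial on $\olQ$. For a Cartier divisor $D$, we write $\nu(D)$ for the value of a local equation of $D$ at the center of $\nu$.

\smallskip

(4) Throughout, $\Gamma$ is a group of permutations of the coordinates of $\A^N$ that commute with $f$. It may be trivial. Fix homogeneous generators $\pi_1,\ldots,\pi_M$ of $\Q[x_1,\ldots,x_N]^\Gamma$, of positive degrees at most $e$. The morphism $\pi=(\pi_1,\ldots,\pi_M)$ is finite, and its fibers are the $\Gamma$-orbits. Put $V=\pi(\A^N)\subseteq\A^M$. Fix polynomial maps $\varphi_\pm:\A^M\to\A^M$ over $K$ with $\varphi_\pm\circ\pi=\pi\circ f^{\pm1}$. They induce mutually inverse automorphisms of $V$.

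\subsection{Strategy of the proof}
A point of degree $r$ over $\Kc$ gives, together with its conjugates, a point of $(\A^N)^r$ whose orbit under the symmetric group is defined over $\Kc$. So we study points $x$ of small height with $\pi(x)\in V(\Kc)$, and we examine their ramification at one large prime $p$.

(1) Suppose that $p^2$ divides the conductor of $\pi(x)$. Decompose each $\pi(f^j(x))$ into eigenvectors for an inertia element of order $p$. A mean square estimate, of the kind used by Cassels \cite{Cas69} and Loxton \cite{Lox72}, bounds the number of nonzero components independently of $p$. This gives a long orbit of nonconstant polynomials modulo $t^p-1$, each with boundedly many terms. Proposition~\ref{prop:lac} shows that no such orbit exists.

(2) Otherwise the ramification at $p$ is bounded. If there are infinitely many small points, they are dense in a periodic subvariety $X$ of some dimension $n\geq1$. The correspondence method of Ji--Song--Xie \cite[\S~6]{JSX}, in the form given in \cite[Proposition~3.3]{Zha26}, produces a correspondence on $X$ that lifts a power of Frobenius and is preserved by an iterate of $f\times f$. Since $X$ has no periodic hypersurface, this correspondence is unramified in codimension one away from infinity. The logarithmic ramification formula then forces a certain intersection number $\chi(X)$ to vanish. Theorem~\ref{thm:pos} shows that $\chi(X)>0$ for every $X$.

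Proposition~\ref{prop:lac} and Theorem~\ref{thm:pos} are the main new ingredients. Both use the fact that $f$ multiplies pole orders by the \emph{integer} $d_+$ on an open set of valuations, which an automorphism of a lattice cannot do. In the plane, this is related to the description of eigenvaluations by Favre--Jonsson \cite{FJ07}.

\subsection{The remaining abelian case}
We do not prove finiteness over the whole of $\Kab$ when $N_0<N$, or in relative degree $r>1$, except when $K=\Q$, where $\Kab=\Kc$. Step (1) uses an automorphism lying in the inertia groups of all places above $p$, and $\Gal(\Kab/K)$ need not provide one. We expect the conclusion to hold nevertheless.
\begin{conjecture}
Theorem~\ref{thm:main} holds with $\Kab$ in place of $\Kc$.
\end{conjecture}

\subsection*{Organization}
Section~\ref{sec:prelim} treats Green functions and the dimensions of periodic subvarieties. The two rigidity theorems are proved in \S~\ref{sec:rigid}. Section~\ref{sec:small} contains the arithmetic of small points. Theorems \ref{thm:main} and \ref{thm:ram} are proved in \S~\ref{sec:proof}, and Theorem~\ref{thm:ab} in \S~\ref{sec:ab}.

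\section{Green functions and periodic subvarieties}\label{sec:prelim}
From now on, $f$ is a regular automorphism of $\A^N$ over $K$.

\subsection{A nef adelic line bundle}\label{sec:green}
The results of this subsection are essentially due to Kawaguchi \cite{Kaw13} and Lee \cite{Lee13}. We include proofs because we need the exact formula \eqref{eq:trop}.

Let $F\supseteq K$ be a field with an absolute value. For $x\in\A^N(F)$, put
\[
u_j=u_j(x)=\log^+\|f^j(x)\|.
\]
Consider the constant $1$, the $d_-$-th powers of the coordinates of $f$, and the $d_+$-th powers of the coordinates of $f^{-1}$. By regularity, their homogenizations in degree $d_+d_-$ have no common zero. The Nullstellensatz gives
\begin{equation}\label{eq:null}
\left|\max\{u_{j+1}/d_+,\,u_{j-1}/d_-\}-u_j\right|\leq c\qquad(j\in\Z),
\end{equation}
where $c\geq0$ depends only on the restriction of the absolute value to $K$. One can take $c=0$ if this restriction is trivial, and also for all but finitely many places of $K$. Let $S_f$ consist of the archimedean places and the places where one cannot take $c=0$.

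By \eqref{eq:null}, the limits $G^\pm=\lim_m u_{\pm m}/d_\pm^m$ exist. They satisfy $G^+\circ f=d_+G^+$ and $G^-\circ f=G^-/d_-$. Put $\Phi_m=\max\{u_m/d_+^m,\,u_{-m}/d_-^m\}$.

\begin{lemma}\label{lem:green}
\textup{(1)} If $c=0$, then $\Phi_m=u_0$ for all $m\geq1$, and
\begin{equation}\label{eq:trop}
u_j=\max\{d_+^{j}G^+,\,d_-^{-j}G^-\}\qquad(j\in\Z).
\end{equation}

\textup{(2)} In general, $|\Phi_{m+1}-\Phi_m|\leq4c\cdot2^{-m}$ for $m\geq1$.
\end{lemma}
\begin{proof}
(1) We have $u_{j+1}\leq d_+u_j$ and $u_{j-1}\leq d_-u_j$, with at least one equality. So the $u_j$ are all zero or all positive, and we assume the latter. The two inequalities show that $u_j$ is at least the right side of \eqref{eq:trop}. If $u_{j+1}=d_+u_j$, then $u_j\neq d_-u_{j+1}$, hence $u_{j+2}=d_+u_{j+1}$. By induction, $u_j=d_+^jG^+$. Likewise $u_{j-1}=d_-u_j$ implies $u_j=d_-^{-j}G^-$. This proves \eqref{eq:trop}, which gives $\Phi_m=u_0$.

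(2) The bound $\Phi_{m+1}\leq\Phi_m+c2^{-m}$ follows from \eqref{eq:null}. For the lower bound, assume by symmetry that $\Phi_m=u_m/d_+^m$. The bound is clear if $u_m\leq4c$ or if $u_{m+1}\geq d_+(u_m-c)$. Otherwise, $u_{m-1}\geq d_-(u_m-c)\geq u_m>4c$. Whenever $u_j\geq u_{j+1}$ and $u_j>4c$, inequality \eqref{eq:null} forces $u_{j-1}\geq d_-(u_j-c)\geq u_j$. Therefore $u_{j-1}-2c\geq d_-(u_j-2c)$ for all $j\leq m$. It follows that
\[
\Phi_{m+1}\geq u_{-m-1}/d_-^{m+1}\geq d_-^mu_m/2\geq\Phi_m.\qedhere
\]
\end{proof}

By (1), each iterate $f^m$ with $m\geq1$ is regular, with degrees $d_\pm^m$. It has the same functions $G^\pm$ as $f$, and $S_{f^m}\subseteq S_f$. Thus $(d_+d_-)^m\Phi_m$ is the potential of the pullback of the standard metric under a morphism $\P^N\to\P^{2N}$ of degree $(d_+d_-)^m$. By (2), the $\Phi_m$ converge uniformly. The limit defines a nef adelic line bundle $\overline{L}$ on $\P^N$, with underlying bundle $\sO(1)$. Its metric is the standard model metric at every $v\notin S_f$, and its height on $\A^N(\olQ)$ is $\hh_f$. Moreover,
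\begin{equation}\label{eq:hf}
\hh_f(f^{\pm1}(x))\leq d\,\hh_f(x).
\end{equation}
Together with Northcott's theorem, this shows that $\hh_f$ vanishes exactly at the periodic points.

Suppose now that the absolute value is trivial on $K$ and that $u_0>0$. Let $\bar{x}\in H_\infty$ be the reduction of $x$. Then $\bar x\in I^+$ if and only if $u_1<d_+u_0$, and similarly for $I^-$. By \eqref{eq:trop},
\begin{equation}\label{eq:red}
\bar{x}\in I^+\iff G^+<G^-,\qquad\bar{x}\in I^-\iff G^-<G^+.
\end{equation}
If $\bar{x}\notin I^\pm$, then $f^{\pm1}(x)$ reduces to $f_\pm(\bar{x})$. Hence $f_+$ induces an endomorphism of $I^-$, and $f_-$ one of $I^+$. They pull $\sO(1)$ back to $\sO(d_+)$ and $\sO(d_-)$, so they are finite.

\subsection{Dimensions of periodic subvarieties}\label{sec:dim}
Let $X\subseteq\A^N$ be an irreducible subvariety of dimension $n\geq1$ with $f(X)=X$. On a normal projective model of $X$ on which $f^j:X\to\P^N$ is a morphism, let $H_j$ be the pullback of $H_\infty$ under $f^j$. It is an effective base-point-free Cartier divisor. Intersection numbers of the $H_j$ do not depend on the model, and $H_j^n=\deg X$ for every $j$.

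A valuation $\nu$ of $\olQ(X)$ defines the absolute value $\exp(-\nu)$. Applying \S~\ref{sec:green} to the generic point of $X$, we obtain numbers $G^\pm(\nu)\geq0$ with
\begin{equation}\label{eq:Hj}
\nu(H_j)=\max\{d_+^jG^+(\nu),\,d_-^{-j}G^-(\nu)\}.
\end{equation}
Put $h_m^\pm=H_{\pm m}/d_\pm^m$ for $m\geq1$.

\begin{lemma}\label{lem:dim}
\textup{(1)} If $0\leq i\leq n$ and $i\neq n\theta$, then $(h_m^+)^i\cdot(h_m^-)^{n-i}\to0$ as $m\to\infty$.

\textup{(2)} The number $\theta$ is rational, and the dimension of every irreducible periodic subvariety is divisible by $N_0$. In particular, an irreducible periodic subvariety contains no periodic subvariety of codimension one.
\end{lemma}
\begin{proof}
(1) By \eqref{eq:Hj}, we have $H_m\leq d_+^{2m}H_{-m}$ and $H_{-m}\leq d_-^{2m}H_m$. These divisors are nef, so
\[
(h_m^+)^i\cdot(h_m^-)^{n-i}\leq\min\{\rho^m,\rho^{-m}\}\deg X,\qquad\rho=d_+^i/d_-^{n-i}.
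\]
We have $\rho=1$ only if $i=n\theta$.

(2) Passing to an iterate does not change $\theta$, so it suffices to treat $X$ as above. By \eqref{eq:Hj}, we have $h_m^++h_m^-\geq H_0$, hence $(h_m^++h_m^-)^n\geq\deg X$. By (1), $n\theta$ is an integer. The case $X=\A^N$ shows that $\theta$ is rational. The last assertion holds because $N_0\geq2$.
\end{proof}

\section{Two rigidity theorems}\label{sec:rigid}
\subsection{Lacunary orbits}
For an abelian group $\Xi$, write elements of $\olQ[\Xi]^M$ as $y=\sum_{a\in\Xi}c_at^a$ with $c_a\in\olQ^M$. The \emph{support} of $y$ is $\{a\colon c_a\neq0\}$. The next proof uses a variant of the universal ambient group of additive combinatorics; see \cite[Chapter~5]{TV06}.

\begin{proposition}\label{prop:lac}
For every integer $R\geq1$, there are integers $J(R)$ and $C(R)$, depending also on $f$ and $\Gamma$, with the following property. Let $\Xi$ be an abelian group, and let $y_0,\ldots,y_{J(R)}\in V(\olQ[\Xi])$ satisfy $y_{j+1}=\varphi_+(y_j)$. If each support has at most $R$ elements, then the supports generate a finite subgroup of $\Xi$ of order at most $C(R)$.
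\end{proposition}
\begin{proof}
Let $\ell\geq1$ bound the degrees of $\varphi_\pm$ and of a set of generators of the ideal of $V$. Consider any finite orbit $y_j=\sum_{a\in S_j}c_{j,a}t^a$ whose supports $S_j$ have at most $R$ elements. For an interval $I$ of indices, let $\Lambda_I$ be the abelian group generated by symbols $[j,a]$, with $j\in I$ and $a\in S_j$, subject to the following relations. We impose $\sum n_{j,a}[j,a]=0$ whenever $\sum|n_{j,a}|\leq2\ell$, the indices $j$ that occur differ by at most one, and $\sum n_{j,a}a=0$ in $\Xi$. There is a homomorphism $\Lambda_I\to\Xi$ with $[j,a]\mapsto a$.

Two sums of at most $\ell$ symbols from two consecutive levels are equal in $\Lambda_I$ if and only if they are equal in $\Xi$. So the lifts $\tilde{y}_j=\sum_ac_{j,a}t^{[j,a]}$ lie in $V(\olQ[\Lambda_I])$ and satisfy $\tilde{y}_{j\pm1}=\varphi_\pm(\tilde{y}_j)$ within $I$. In particular, the symbols of any one level generate $\Lambda_I$. Thus $\rank\Lambda_I\leq R$, and $\Lambda_{I'}\to\Lambda_I$ is surjective for every nonempty subinterval $I'$. For a given value of $\#I$, there are only finitely many possibilities for $\Lambda_I$ with its marked generators.

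We construct integers $b_0,\ldots,b_R$, independent of $\Xi$ and of the orbit, such that
\[
\#I=b_s\quad\Longrightarrow\quad\rank\Lambda_I\leq R-s.
\]
The proposition then follows with $J(R)=b_R-1$. Take $b_0=1$, and suppose that $b=b_s$ has been found, with $s<R$. Choose $D$ such that, whenever $\#I'=b$, no nonzero image of a symbol in $\Lambda_{I'}/\mathrm{torsion}$ is divisible by an integer greater than $D$. Choose $m$ with $2^m>eD$, and put $b_{s+1}=2m+2b-1$.

Suppose that $\#I=b_{s+1}$ and $\rank\Lambda_I\geq R-s$. Let $j$ be the midpoint of $I$. Let $I_-$ and $I_+$ consist of the first and the last $b$ elements of $I$, so that $j\pm m\in I_\pm$. Comparing ranks, we see that both maps $\Lambda_{I_\pm}\to\Lambda_I$ are isomorphisms modulo torsion. Write $\Lambda_I=T\oplus\Lambda$, with $T$ finite and $\Lambda\neq0$ free. A character of $T$ specializes the $\tilde{y}_i$ to points $z_i\in V(\olQ[\Lambda])$. Since the support of $\tilde{y}_j$ generates $\Lambda_I$, we can choose the character so that $z_j$ is nonconstant.

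Choose an injective homomorphism $\lambda:\Lambda\to\R$ that is positive somewhere on the support of $z_j$. The formula $|\sum c_at^a|=\exp\max_{c_a\neq0}\lambda(a)$ defines an absolute value on $\olQ[\Lambda]$, trivial on $\olQ$. Extend it to an algebraic closure $F$ of the fraction field. Take $x\in\A^N(F)$ with $\pi(x)=z_j$, so that $\pi(f^i(x))=z_{j+i}$. The $\pi_k$ are homogeneous and vanish simultaneously only at the origin. Therefore
\[
u_i(x)=\max_k\frac{\log^+|\pi_k(f^i(x))|}{\deg\pi_k}.
\]
We have $u_0>0$, so all $u_i$ are positive. For $|i|\leq m$ we can then write $u_i=\lambda(a_i)/e_i$, where $1\leq e_i\leq e$ and $a_i\in\Lambda\setminus\{0\}$ is the image of a symbol of level $j+i$.

By \eqref{eq:trop}, we have $u_{\pm m}=d_\pm^mu_0$ for one choice of sign. Since $\lambda$ is injective,
\[
e_0a_{\pm m}=d_\pm^me_{\pm m}a_0.
\]
So $a_{\pm m}$ is divisible in $\Lambda\simeq\Lambda_{I_\pm}/\mathrm{torsion}$ by an integer at least $2^m/e>D$. This contradicts the choice of $D$.
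\end{proof}

\subsection{Positivity at infinity}\label{sec:pos}
Let $X$ be as in \S~\ref{sec:dim}. By Lemma~\ref{lem:dim}, we have $n\geq2$. Define
\[
\iota:\A^N\to P:=(\P^N)^3,\qquad x\mapsto(f^{-1}(x),x,f(x)).
\]
Let $Y$ be the normalization of the closure of $\iota(X)$. The divisors $H_{-1},H_0,H_1$ on $Y$ have the same support, and their sum is ample. Let $\Delta$ be the reduced divisor with this support. Then $Y\setminus\Delta$ is the normalization of $X$. Put $\kappa=d_+d_-$ and
\[
A=H_{-1}+H_1,\qquad Z=d_-H_1+d_+H_{-1}-(\kappa+1)H_0.
\]
Since $A$ and $Z$ are Cartier, they can be intersected with the Weil divisor class $K_Y+\Delta$.

\begin{theorem}\label{thm:pos}
One has $\chi(X):=(K_Y+\Delta)\cdot Z\cdot A^{n-2}>0$.
\end{theorem}
For instance, if $X=\A^2$ and $f$ is a H\'enon map of degree $d$, then $\chi(X)=2(d-1)^2$.

\begin{proof}
Let $Y'$ be the normalization of the closure of $\{(f^{-1}(x),f(x))\colon x\in X\}$ in $(\P^N)^2$. Let $\mu:Y\to Y'$ be the natural birational morphism, which is an isomorphism on $Y\setminus\Delta$. Then $A$ is the pullback of an ample divisor on $Y'$. Let $\Sigma\subseteq Y'$ be the inverse image of $I^+\times I^-$.

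By \eqref{eq:Hj}, every valuation $\nu$ satisfies
\[
\nu(Z)=\max\left\lbrace0,\ \kappa\min\{G^+,G^-\}-\max\{G^+,G^-\}\right\rbrace.
\]
So $Z$ is effective, and $\nu(Z)>0$ if and only if
\begin{equation}\label{eq:bal}
G^\pm(\nu)>0\quad\text{and}\quad\kappa^{-1}<G^+(\nu)/G^-(\nu)<\kappa.
\end{equation}
By \eqref{eq:red}, this holds if and only if the center of $\nu$ on $Y'$ lies in $\Sigma$. Hence $|Z|=\mu^{-1}(\Sigma)$. Similarly, the Cartier divisors
\[
D^+=d_+H_0-H_1,\qquad D^-=d_-H_0-H_{-1}
\]
on $Y$ are effective. Their supports are the inverse images of $I^+$ and $I^-$ under the middle projection, so they are disjoint.

\medskip

\noindent\textit{Step 1: $Z\neq0$, and $\dim\mu(E)=n-2$ for every component $E$ of $Z$.}
Neither $D^+$ nor $D^-$ is zero, because $H_{\pm1}^n=H_0^n$. The divisor $\Delta$ is connected, as it supports an ample divisor and $n\geq2$. So some point of $\Delta$ lies outside $|D^+|\cup|D^-|$. A valuation centered there has $G^+=G^->0$. Thus $Z\neq0$.

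If $T$ is an irreducible curve contracted by $\mu$, then $H_{\pm1}\cdot T=0$ and $H_0\cdot T>0$. Hence $D^\pm\cdot T>0$, and
\begin{equation}\label{eq:curve}
T\text{ meets both }|D^+|\text{ and }|D^-|,\text{ and lies in neither.}
\end{equation}
A surface contracted to a point would meet $|D^+|$, and so would contain a curve lying in $|D^+|$. Therefore the fibers of $\mu$ have dimension at most one, and $\dim\mu(E)\geq n-2$.

Suppose that $\dim\mu(E)=n-1$. Then
\[
\beta:=E\cdot(h_1^+)^i\cdot(h_1^-)^{n-1-i}>0
\]
for some $0\leq i\leq n-1$. The map $f$ sends $E$ into $I^-$, so $f^m=f_+^{m-1}\circ f$ along $E$. Hence $h_m^+$ and $h_1^+$ have the same class on the strict transform of $E$ in any higher model. The same holds for $h_m^-$ and $h_1^-$. Since $\ord_E(h_m^\pm)\geq G^\pm(\ord_E)>0$, we obtain
\[
(h_m^+)^{i+1}\cdot(h_m^-)^{n-1-i}\geq G^+(\ord_E)\beta,\qquad(h_m^+)^{i}\cdot(h_m^-)^{n-i}\geq G^-(\ord_E)\beta
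\]
for all $m$. By Lemma~\ref{lem:dim}(1), both $i$ and $i+1$ equal $n\theta$, which is absurd.

Thus $\Sigma$ is nonempty of pure dimension $n-2$. Let $\eta_1,\ldots,\eta_k$ be its generic points.

\medskip

\noindent\textit{Step 2: a logarithmic volume form.}
On $Y'$, consider the effective Cartier divisors
\[
B^+=d_+^2H_{-1}-H_1,\qquad B^-=d_-^2H_1-H_{-1}.
\]
By \eqref{eq:Hj} and \eqref{eq:bal}, we have $|B^+|\cap|B^-|=\Sigma$ and $|B^+|\cup|B^-|=\mu(\Delta)$. Work in the semilocal ring of $Y'$ at $\eta_1,\ldots,\eta_k$. Choose equations $s_\pm$ of $B^\pm$ in this ring. Choose also elements $t_1,\ldots,t_{n-2}$ whose images form a transcendence basis over $\olQ$ of the residue field at each $\eta_i$. Put
\[
\omega=\frac{ds_+}{s_+}\wedge\frac{ds_-}{s_-}\wedge dt_1\wedge\cdots\wedge dt_{n-2}.
\]
Near each $\mu^{-1}(\eta_i)$, this form has at most simple poles along $\Delta$ and no other poles.

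Let $E$ be a component of $Z$, lying over $\eta_i$. Near $\mu^{-1}(\eta_i)$, the function $z=s_+^{d_-}/s_-^{d_+}$ has divisor
\[
d_-B^+-d_+B^-=(\kappa+1)(d_-D^+-d_+D^-).
\]
By \eqref{eq:curve}, $z$ is a unit at the generic point of $E$, and it is nonconstant on the general contracted curve in $E$. So $z,t_1,\ldots,t_{n-2}$ restrict to a transcendence basis of $\olQ(E)$. Now
\[
d_-\,\omega=\frac{dz}{z}\wedge\frac{ds_-}{s_-}\wedge dt_1\wedge\cdots\wedge dt_{n-2},\qquad\ord_E(s_-)>0.
\]
Hence $\omega$ has a nonzero residue along $E$. In particular $\omega\neq0$.

The divisor $R_\omega=\operatorname{div}(\omega)+\Delta$ represents $K_Y+\Delta$. It has no component in common with $Z$, and it is effective near every $\mu^{-1}(\eta_i)$. A component of the $(n-2)$-cycle $Z\cdot R_\omega$ has positive $A$-degree if it lies over some $\eta_i$, and has $A$-degree zero otherwise. Components of the first kind have positive coefficients. Therefore $\chi(X)\geq0$, and equality implies that $|R_\omega|$ is disjoint from every $\mu^{-1}(\eta_i)$.

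\medskip

\noindent\textit{Step 3: toric structure when $\chi(X)=0$.}
Assume from now on that $\chi(X)=0$. Fix $\eta\in\{\eta_1,\ldots,\eta_k\}$, and consider the inclusion of two-dimensional local rings
\[
\sO_0=\olQ(t_1,\ldots,t_{n-2})[s_+,s_-]_{(s_+,s_-)}\subseteq\sO=\sO_{Y',\eta}.
\]
It is quasi-finite, because $(s_+,s_-)\sO$ is primary to the maximal ideal and the residue extension is finite. So the strict henselization $\sO^{\mathrm{sh}}$ is a normal domain, finite over $\sO_0^{\mathrm{sh}}$. By Step 2, no divisor of zeros of $\omega$ outside $\mu(\Delta)$ passes through $\eta$. Hence this extension is \'etale where $s_+s_-\neq0$. By Abhyankar's lemma \cite[Expos\'e~XIII, \S~5]{SGA1} and Kummer theory, there is a lattice $\Z^2\subseteq\Pi\subseteq\Q^2$ such that $\Frac\sO^{\mathrm{sh}}$ is generated over $\Frac\sO_0^{\mathrm{sh}}$ by the monomials $s_+^as_-^b$ with $(a,b)\in\Pi$. The degree of the extension is $[\Pi:\Z^2]$.

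Call a valuation $\nu$ of $\olQ(X)$ \emph{irrational at $\eta$} if its center on $Y'$ is $\eta$ and $\nu(s_+)/\nu(s_-)\notin\Q$. Every pair of positive values $\nu(s_\pm)$ with irrational ratio occurs: extend the corresponding monomial valuation from $\sO_0^{\mathrm{sh}}$ to $\sO^{\mathrm{sh}}$ and restrict it to $\sO$. We claim that the value group of any such $\nu$ is
\begin{equation}\label{eq:val}
\{a\,\nu(s_+)+b\,\nu(s_-)\colon(a,b)\in\Pi\}.
\end{equation}
Indeed, $\nu$ extends to a valuation centered on $\sO^{\mathrm{sh}}$ with the same value group. The ring $\sO_0^{\mathrm{sh}}$ is regular with parameters $s_\pm$, and distinct monomials have distinct values. So the value group on its fraction field is $\Z\nu(s_+)+\Z\nu(s_-)$. The group \eqref{eq:val} contains this one with index equal to the degree of the extension, which proves the claim.

We have $(\kappa^2-1)H_1=B^++d_+^2B^-$. Thus $\nu(H_1)$ corresponds under \eqref{eq:val} to a vector of $\Pi$ that does not depend on $\nu$. Consequently, the largest integer dividing $\nu(H_1)$ in the value group of $\nu$ depends only on $\eta$. Denote it by $m(\eta)$.

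\medskip

\noindent\textit{Step 4: the contradiction.}
For a valuation satisfying \eqref{eq:bal}, formula \eqref{eq:Hj} gives
\[
\nu(H_1)=d_+G^+,\qquad\nu(B^+)=d_+(\kappa G^--G^+),\qquad\nu(B^-)=d_-(\kappa G^+-G^-).
\]
Choose $\eta$ with $m(\eta)$ maximal. By these formulas, we can choose $\nu$ irrational at $\eta$ with $\kappa^{-1}<G^+(\nu)/G^-(\nu)<1$. Define $\nu'(\phi)=\nu(\phi\circ f)$ for $\phi\in\olQ(X)$. Since $f$ is an automorphism of $X$, the valuations $\nu$ and $\nu'$ have the same value group. Moreover,
\[
G^+(\nu')=d_+G^+(\nu),\qquad G^-(\nu')=G^-(\nu)/d_-.
\]
So $G^+(\nu')/G^-(\nu')$ is irrational and lies in $(1,\kappa)$. Hence $\nu'$ is centered in $\Sigma$, and $\nu'(H_1)=d_+\nu(H_1)$.

Let $\bar{x}_j$ be the reduction under $\nu$ of $f^j(x)$, where $x$ is the generic point of $X$. The centers of $\nu$ and $\nu'$ in $(\P^N)^2$ are given by $(\bar{x}_{-1},\bar{x}_1)$ and $(\bar{x}_0,\bar{x}_2)$, both of which lie in $I^+\times I^-$. We have $\bar{x}_{-1}=f_-(\bar{x}_0)$ and $\bar{x}_2=f_+(\bar{x}_1)$, and $f_\pm$ is finite on $I^\mp$. So the two centers have the same dimension $n-2$. Therefore $\nu'$ is irrational at some $\eta_i$, and $m(\eta_i)=d_+m(\eta)$. This contradicts the maximality of $m(\eta)$.
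\end{proof}

\section{Small points}\label{sec:small}
We will use the following observation several times. Let $\sP\subseteq\A^N(\olQ)$ be stable under $f^{\pm1}$. The Zariski closure of $\{x\in\sP\colon\hh_f(x)<\epsilon\}$ is independent of $\epsilon$ once $\epsilon>0$ is small enough. We call it the \emph{small locus} of $\sP$. It is $f$-invariant by \eqref{eq:hf}, so its components are periodic. In each component, the points of $\sP$ of height less than $\epsilon$ are dense for every $\epsilon>0$. The same applies to sets of pairs, with $f\times f$ and the height $\hh_f(x)+\hh_f(y)$.

\subsection{Correspondences}
Fix a place $v\notin S_f$, of residue characteristic $p$, and an extension of $v$ to $\olQ$. Let $q\geq1$ be a power of $p$, and let $0<\delta<1$. For $\xi,\xi'\in\P^N(\olQ)$, we say that $\xi'$ is \emph{$(q,\delta)$-close} to $\xi$ if their homogeneous coordinates satisfy
\[
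\max_{i,j}|\xi'_i\xi_j^q-\xi'_j\xi_i^q|_v\leq\delta\,\|\xi\|_v^q\,\|\xi'\|_v.
\]
The next proposition is a variant, for a finite union of tubes, of \cite[Theorem~6.6]{JSX} and \cite[Proposition~3.3]{Zha26}. The proof is theirs.

\begin{proposition}\label{prop:tube}
Let $\sB\subseteq\A^N(\olQ)^2$. Suppose that for every $(x,y)\in\sB$ and every $\gamma\in\Gal(\olQ/K)$, there is $s\in\Gamma$ such that $f^j(\gamma y)$ is $(q,\delta)$-close to $sf^j(\gamma x)$ for $j=-1,0,1$. Let $C\subseteq\A^N\times\A^N$ be an irreducible subvariety of positive dimension in which the points of $\sB$ of height less than $\epsilon$ are dense for every $\epsilon>0$. Let $W$ be the normalization of the closure of $(\iota\times\iota)(C)$ in $P\times P$. Then the projections $\pr_1,\pr_2:W\to P$ are finite, and
\begin{equation}\label{eq:num}
\pr_2^*H_j\equiv q\,\pr_1^*H_j\qquad(j=-1,0,1),
\end{equation}
where the $H_j$ are the pullbacks of $H_\infty$ from the three factors of $P$.
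\end{proposition}
\begin{proof}
Let $K'\supseteq K$ be a number field over which $W$ is defined. Let $\sW$ be the normalization in $W$ of the closure of its image in $P\times P$ over the valuation ring of $K'_v$. The sum of the six pullbacks of $\overline{L}$ to $W$ is a nef adelic line bundle with ample underlying bundle. Its metric at $v$ comes from an ample line bundle on $\sW$.

By hypothesis, $W$ contains a generic sequence of points lying over $\sB$ whose heights tend to zero. By the fundamental inequality \cite[Theorem~1.10]{Zha95}, $W$ has height zero. By Yuan's theorem \cite[Theorem~3.1]{Yua08}, the Galois orbits of these points equidistribute at $v$ to the Chambert-Loir measure. This measure gives positive mass to the divisorial point of each irreducible component of the special fiber of $\sW$; see \cite[\S~2]{CL06}.

The closeness conditions define a closed subset of the Berkovich space, since $\Gamma$ is finite. This subset contains the Galois orbits, hence all the divisorial points above. As $\delta<1$, each component of the special fiber maps into the graph of $s\circ\mathrm{Fr}_q$ for some $s\in\Gamma$, where $\mathrm{Fr}_q$ raises all coordinates of $P$ to the $q$-th power. On such a graph, both projections are finite and \eqref{eq:num} holds. Finiteness passes to the generic fiber by properness and semicontinuity of fiber dimension. Relation \eqref{eq:num} passes to the generic fiber because degrees on curves are preserved by specialization.
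\end{proof}

\begin{lemma}\label{lem:etale}
In Proposition~\ref{prop:tube}, suppose that $(f\times f)(C)=C$ and that both projections of $C$ have the same closure $X$. Let $(Y,\Delta)$ be as in \S~\ref{sec:pos}. Then the finite surjective morphisms $\pr_1,\pr_2:W\to Y$ satisfy $\pr_1^{-1}(\Delta)=\pr_2^{-1}(\Delta)$, and they are unramified in codimension one over $Y\setminus\Delta$. Moreover, $q=1$.
\end{lemma}
\begin{proof}
The variety $U=W\setminus\pr_1^{-1}(\Delta)$ is the normalization of $X$ in $\olQ(C)$ with respect to the first projection. So $f\times f$ induces an automorphism of $U$ lying over $f$. This automorphism preserves the ramification divisor of $U\to Y\setminus\Delta$. It also preserves the normalization $U\setminus\pr_2^{-1}(\Delta)$ of $C$, and hence the divisor $U\cap\pr_2^{-1}(\Delta)$. The images of these two divisors in $X$ are unions of periodic hypersurfaces. They are empty by Lemma~\ref{lem:dim}(2). The same argument applies to $\pr_2$, and the first assertion follows.

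Let $\Delta_W$ be the reduced inverse image of $\Delta$. The logarithmic ramification formula gives
\[
K_W+\Delta_W\sim\pr_i^*(K_Y+\Delta)\qquad(i=1,2).
\]
By the projection formula,
\[
(K_W+\Delta_W)\cdot\pr_i^*Z\cdot(\pr_i^*A)^{n-2}=\deg(\pr_i)\,\chi(X).
\]
Hence \eqref{eq:num} gives $\deg(\pr_2)\chi(X)=q^{n-1}\deg(\pr_1)\chi(X)$. Computing $(\pr_2^*H_0)^n$ with \eqref{eq:num} gives $\deg(\pr_2)=q^n\deg(\pr_1)$. Since $\chi(X)\neq0$ by Theorem~\ref{thm:pos}, we conclude that $q=1$.
\end{proof}

\subsection{Wild cyclotomic ramification}
For a prime $p$, let $K^{(p)}\subseteq\Kc$ be generated over $K$ by the roots of unity whose order is not divisible by $p^2$.

\begin{proposition}\label{prop:wild}
For every sufficiently large prime $p$, there is $\epsilon>0$ such that every $x\in\A^N(\olQ)$ with $\pi(x)\in V(\Kc)$ and $\hh_f(x)<\epsilon$ satisfies $\pi(x)\in V(K^{(p)})$.
\end{proposition}
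\begin{proof}
By Lemma~\ref{lem:green}, there are constants $c'_v\geq0$ for $v\in M_K$, almost all zero, such that
\begin{equation}\label{eq:piG}
\log^+\|\pi(x)\|_w\leq e\max\{G_w^+(x),G_w^-(x)\}+c'_v
\end{equation}
for all $x$ and all places $w\mid v$. Put $c'=\sum_vn_vc'_v$, and fix an integer $R\geq4M\exp(2c'+2)$. Let $J=J(R)$ and $C(R)$ be as in Proposition~\ref{prop:lac}. Let $p>C(R)$ be an odd prime unramified in $K$, and put $\epsilon=1/(epd^J)$.

Let $x$ be as in the statement. For a suitable integer $l$ prime to $p$, the point $\pi(x)$ is defined over one of the fields $F_m=K(\mu_l,\mu_{p^m})$. Take $m$ minimal, and suppose that $m\geq2$. Let $\zeta$ be a primitive $p^m$-th root of unity. The group $\Gal(F_m/F_{m-1})$ has order $p$. Let $\tau$ be a generator, and write $\tau(\zeta)=\xi\zeta$, where $\xi$ has order $p$. For $0\leq j\leq J$, write
\[
\pi(f^j(x))=\sum_{a\in\Z/p\Z}c_{j,a},\qquad c_{j,a}\in(\zeta^aF_{m-1})^M,
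\]
and put $y_j(t)=\sum_ac_{j,a}t^a\in\olQ[\Z/p\Z]^M$. Then $y_j(\xi^i)=\tau^i(\pi(f^j(x)))$ for every $i$. Therefore $y_j\in V(\olQ[\Z/p\Z])$ and $y_{j+1}=\varphi_+(y_j)$. By the minimality of $m$, the support of $y_0$ generates $\Z/p\Z$.

Fix $j$. For a place $w$ of $F_m$, put $T_w=\max\{1,\max_i\|y_j(\xi^i)\|_w\}$. Each $y_j(\xi^i)$ is the image under $\pi$ of a conjugate of $f^j(x)$ over $K$. So \eqref{eq:piG} and \eqref{eq:hf} give
\[
\sum_wn_w\log T_w\leq c'+ep\,\hh_f(f^j(x))\leq c'+1.
\]
Let $s$ be the size of the support of $y_j$, and assume $s\geq1$. For each $a$ in the support, choose a nonzero coordinate $\alpha_a$ of $c_{j,a}$. We bound the $\alpha_a$ at every place $w$.

If $w$ is finite and $w\nmid p$, then Fourier inversion gives $|\alpha_a|_w\leq T_w$.

If $w\mid p$, then $1,\zeta,\ldots,\zeta^{p-1}$ is a local integral basis of $F_m/F_{m-1}$, because $K(\mu_l)$ is unramified at $p$. The value group of $F_{m-1}$ contains $p^{1/(p-1)}$. Scaling by an element of $F_{m-1}$, we get $|\alpha_a|_w\leq p^{1/(p-1)}T_w\leq2T_w$.

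If $w$ is archimedean, then Parseval's identity gives $\sum_a|\alpha_a|_w^2\leq MT_w^2$. Hence the geometric mean of the $|\alpha_a|_w$ is at most $(M/s)^{1/2}T_w$.

The product formula for $\prod_a\alpha_a$ now gives
\[
0\leq c'+1+\log2+\tfrac12\log(M/s),
\]
so $s\leq R$. By Proposition~\ref{prop:lac}, we obtain $p\leq C(R)$, a contradiction. Thus $m\leq1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Bounded ramification}
\begin{proposition}\label{prop:frob}
Let $L/K$ be abelian, with finite ramification index $e_v$ at a place $v\notin S_f$. There is $\epsilon>0$ such that only finitely many $x\in\A^N(\olQ)$ satisfy $\pi(x)\in V(L)$ and $\hh_f(x)<\epsilon$.
\end{proposition}
\begin{proof}
The set $\sP=\pi^{-1}(V(L))$ is stable under $f^{\pm1}$ and under $\Gal(\olQ/K)$. For $x\in\sP$, we have $\Gal(\olQ/L)x\subseteq\Gamma x$, hence $[L(x):L]\leq\#\Gamma$. Suppose that the small locus of $\sP$ has a component $X$ of positive dimension. After replacing $f$ by an iterate, we have $f(X)=X$.

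Extend $v$ to $\olQ$. Choose $\sigma$ in its decomposition group over $K$ that acts on the residue field by $z\mapsto z^q$, with $q>1$. After replacing $\sigma$ and $q$ by powers, we have $\sigma(X)=X$. Put
\[
\sB=\{(x,\sigma x)\colon x\in\sP\cap X\}.
\]
This set is stable under $(f\times f)^{\pm1}$. Some component $C$ of its small locus dominates $X$ under the first projection. The closure of the second projection of $C$ is then $\sigma(X)=X$. After replacing $f$ by a further iterate, we have $(f\times f)(C)=C$.

We check the hypothesis of Proposition~\ref{prop:tube}. Let $x\in\sP$ and $\gamma\in\Gal(\olQ/K)$. The ramification index of $K(\gamma x,\sigma\gamma x)/K$ at $v$ is at most $e'=e_v(\#\Gamma)^2$. Put $\delta=|\varpi|_v^{1/e'}<1$, where $\varpi$ is a uniformizer of $K_v$. Every $v$-integral $z\in K(\gamma x)$ satisfies $|\sigma z-z^q|_v<1$, and therefore $|\sigma z-z^q|_v\leq\delta$. So $f^j(\sigma\gamma x)$ is $(q,\delta)$-close to $f^j(\gamma x)$ for all $j$. Since $L/K$ is abelian, $\gamma^{-1}\sigma^{-1}\gamma\sigma$ fixes $L$, and so it sends $x$ to $sx$ for some $s\in\Gamma$. Thus $\gamma\sigma x=s\sigma\gamma x$, and $f^j(\gamma\sigma x)$ is $(q,\delta)$-close to $sf^j(\gamma x)$.

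Lemma~\ref{lem:etale} now gives $q=1$, a contradiction.
\end{proof}

\subsection{Points of bounded relative degree}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:ram}]
Put $L=\Kc$ in the case of Theorem~\ref{thm:main}. It suffices to find $\epsilon>0$ for which the set in question is finite, since decreasing $\epsilon$ then removes its points of positive height. We may also restrict to points with $[L(x):L]=r$.

The automorphism $F=f\times\cdots\times f$ of $\A^{Nr}$ is regular, with $S_F\subseteq S_f$. It commutes with the symmetric group $\Gamma$ permuting the $r$ factors. We apply the preceding results to $(F,\Gamma)$. Let $\mathbf{x}=(x_1,\ldots,x_r)$ list the conjugates of $x$ over $L$. Then
\[
\pi(\mathbf{x})\in V(L)\quad\text{and}\quad\hh_F(\mathbf{x})\leq r\,\hh_f(x).
\]
So Theorem~\ref{thm:ram} follows from Proposition~\ref{prop:frob}.

For Theorem~\ref{thm:main}, fix a prime $p$ as in Proposition~\ref{prop:wild} that lies below no place of $S_f$. If $\hh_f(x)$ is small enough, then $\pi(\mathbf{x})\in V(K^{(p)})$. The extension $K^{(p)}/K$ is abelian, and its ramification index above $p$ is at most $p-1$. Proposition~\ref{prop:frob}, applied to $K^{(p)}$, completes the proof.
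\end{proof}

\section{The maximal abelian extension}\label{sec:ab}
In this section, $\Gamma$ is trivial and $\pi$ is the identity. Let $\Aff\subseteq\operatorname{GL}_{N+1}$ be the group of affine automorphisms of $\A^N_{\olQ}$.

\begin{lemma}\label{lem:sym}
The group $\sH=\{g\in\Aff\colon f^jgf^{-j}\in\Aff\text{ for all }j\in\Z\}$ is finite. It contains every $g\in\Aff$ that commutes with $f^m$ for some $m\geq1$.
\end{lemma}
\begin{proof}
The subgroup $\sH$ is Zariski closed, and each map $g\mapsto g_j:=f^jgf^{-j}$ is a homomorphism of algebraic groups $\sH\to\Aff$. If $\sH$ is infinite, it contains a subgroup $\{g(t)\}$ isomorphic to $\mathbb{G}_m$ or $\mathbb{G}_a$. Choose a point $x$ not fixed by this subgroup. Each
\[
f^j(g(t)x)=g_j(t)f^j(x)\in\olQ[t^{\pm1}]^N
\]
has at most $N+1$ terms, because $g_j(t)$ is either diagonalizable or the exponential of $t$ times a nilpotent matrix. This contradicts Proposition~\ref{prop:lac} with $\Xi=\Z$.

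Let $g\in\Aff$ commute with $f^m$. For any absolute value trivial on $\olQ$, we have $u_0\circ g=u_0$, hence $G^\pm\circ g=G^\pm$. By \eqref{eq:trop}, we get $u_j\circ g=u_j$, that is, $u_0\circ g_j=u_0$. Applying this to the generic point of $\A^N$ and the valuation $\ord_{H_\infty}$ gives $\deg g_j=1$.
\end{proof}

We also need the following consequence of the local Kronecker--Weber theorem, which is \cite[Lemma~3.5]{Zha26}; compare \cite{AD00}. Let $p$ be odd, and let $E/\Q_p$ be finite and abelian. If $E/\Q_p$ is tame, then its ramification index is at most $p-1$. Otherwise, there is $\tau\in\Gal(E/\Q_p)$ of order $p$ with
\begin{equation}\label{eq:in}
|\tau z-z|_p\leq p^{-1/(p-1)}\qquad\text{for all }z\in E\text{ with }|z|_p\leq1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
By Lemma~\ref{lem:dim}(2), it suffices to show that the small locus of $\A^N(\Kab)$ is not $\A^N$. Suppose that it is. Enlarging $K$ enlarges $\Kab$, so we may assume that every element of $\sH$ is defined over $K$. Choose an odd prime $p>\#\sH$ that splits completely in $K$, with a place $v\notin S_f$ above it.

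The maximal subextension of $\Kab/K$ that is tame at $v$ has finite ramification index at $v$. By Theorem~\ref{thm:ram}, it contains only finitely many points of sufficiently small height. Let $\sB$ be the set of pairs $(x,\tau x)$, where $x\in\A^N(\Kab)$ and $\tau\in\Gal(K(x)/K)$ is an element of order $p$ in the decomposition group at $v$ satisfying \eqref{eq:in}. Since $K(f(x))=K(x)$, the set $\sB$ is stable under $(f\times f)^{\pm1}$. Some component $C$ of its small locus dominates $\A^N$ under the first projection. Choose $m\geq1$ such that $f^m\times f^m$ preserves $C$.

Since $K(x)/K$ is abelian, $\gamma\tau x=\tau\gamma x$ for all $\gamma\in\Gal(\olQ/K)$. So Proposition~\ref{prop:tube} applies to $f^m$, with $q=1$ and $\delta=p^{-1/(p-1)}$. Hence $\dim C=N$, and both projections of $C$ are dominant. By Lemma~\ref{lem:etale}, both maps from the normalization of $C$ to $\A^N$ are finite and unramified in codimension one. They are \'etale by purity, and they are isomorphisms because $\A^N$ is simply connected.

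Thus $C$ is the graph of a polynomial automorphism $g$ commuting with $f^m$. By \eqref{eq:num}, we have $\deg g=g^*H_0\cdot H_0^{N-1}=1$. So $g\in\sH$ by Lemma~\ref{lem:sym}. Take $(x,\tau x)\in\sB\cap C$. Then $g(x)=\tau x$, and $g^i(x)=\tau^ix$ for all $i$, because $g$ is defined over $K$. Hence $x$ has an orbit of size $p$ under $g$. This contradicts $p>\#\sH$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD00} F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.
\bibitem{AZ00} F.~Amoroso and U.~Zannier, \emph{A relative Dobrowolski lower bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 711--727.
\bibitem{Cas69} J.~W.~S.~Cassels, \emph{On a conjecture of R.~M.~Robinson about sums of roots of unity}, J. Reine Angew. Math. \textbf{238} (1969), 112--131.
\bibitem{CL06} A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. \textbf{595} (2006), 215--235.
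\bibitem{Den95} L.~Denis, \emph{Points p\'eriodiques des automorphismes affines}, J. Reine Angew. Math. \textbf{467} (1995), 157--167.
\bibitem{DZ07} R.~Dvornicich and U.~Zannier, \emph{Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J. \textbf{139} (2007), 527--554.
\bibitem{FJ07} C.~Favre and M.~Jonsson, \emph{Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 309--349.
\bibitem{FP} A.~Ferraguti and C.~Pagano, \emph{$K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights}, arXiv:2609.24938.
\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem{JSX} Z.~Ji, J.~Song, and J.~Xie, \emph{Exceptional maps and abelian points in backward orbits}, arXiv:2609.24701.
\bibitem{JXZ} Z.~Ji, J.~Xie, and G.-R.~Zhang, \emph{Cyclotomic integral points for affine dynamics}, preprint, 2025.
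\bibitem{Kaw13} S.~Kawaguchi, \emph{Local and global canonical height functions for affine space regular automorphisms}, Algebra Number Theory \textbf{7} (2013), 1225--1252.
\bibitem{Lee13} C.~G.~Lee, \emph{The equidistribution of small points for strongly regular pairs of polynomial maps}, Math. Z. \textbf{275} (2013), 1047--1072.
\bibitem{Lox72} J.~H.~Loxton, \emph{On the maximum modulus of cyclotomic integers}, Acta Arith. \textbf{22} (1972), 69--85.
\bibitem{Mar03} S.~Marcello, \emph{Sur la dynamique arithm\'etique des automorphismes de l'espace affine}, Bull. Soc. Math. France \textbf{131} (2003), 229--257.
\bibitem{Sib99} N.~Sibony, \emph{Dynamique des applications rationnelles de $\mathbf{P}^k$}, Panor. Synth\`eses \textbf{8}, Soc. Math. France, 1999, 97--185.
\bibitem{Sil94} J.~H.~Silverman, \emph{Geometric and arithmetic properties of the H\'enon map}, Math. Z. \textbf{215} (1994), 237--250.
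\bibitem{TV06} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.
\bibitem{Yua08} X.~Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.
\bibitem{Zha26} G.-R.~Zhang, \emph{A Bogomolov property for moduli spaces of polynomials over abelian extensions}, arXiv:2610.06382.
\bibitem{Zha95} S.-W.~Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.
\end{thebibliography}

\end{document}
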